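\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\K}{\mathcal K}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Weingarten umbilics with arbitrarily high indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that every half-integer is the index of an isolated umbilic on a $C^2$-surface satisfying a prescribed hyperbolic Weingarten relation, such as $k_1=2k_2$, and that Carath\'eodory's conjecture fails for these surfaces. Away from the umbilic, the curvatures have a modulus of continuity $\exp(-b|\log\rho|^{1/2})$. The exponent $1/2$ is optimal: with any larger one, Loewner's conjecture holds for every real-analytic relation.
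\end{abstract}
\maketitle

\section{Introduction}

Around an isolated umbilic of a $C^2$-surface in $\R^3$, the principal directions form two continuous line fields. Their common rotation index, an element of $\frac12\Z$, is called the {\it index} of the umbilic. According to {\it Loewner's conjecture}, it should never exceed $1$. This would give {\it Carath\'eodory's conjecture} that a closed convex surface has two or more umbilics. For each $m\ge1$, Ando--Fujiyama--Umehara \cite{AFU} found a $C^1$-function, real-analytic outside the origin, whose graph has index $1+m/2$ there. In 2026, Alp\"oge, crediting J.-P.~Smith, announced $C^\infty$-counterexamples to both conjectures, and Ando--Umehara \cite{AU} gave a simpler construction. Thus smoothness alone does not bound the index.

These constructions impose no equation on the principal curvatures $k_1\ge k_2$. For {\it Weingarten surfaces}, which satisfy a relation $W(k_1,k_2)=0$, the classical results point towards rigidity. Isolated umbilics have negative index for the special relations of Hopf \cite{H} and Hartman--Wintner \cite{HW}, and Voss \cite{V} proved that real-analytic Weingarten spheres are rotational. Recently, Cheng \cite{C} extended to $C^\infty$-surfaces Hopf's restriction on the slope of the relation at an umbilic. Here we obtain the high indices of \cite{AFU} on exact Weingarten surfaces, and determine for which analytic relations and with which regularity this is possible.

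Let $W$ be a real-analytic function near a point $(c,c)\in\R^2$, not identically zero. By Puiseux's theorem, near $(c,c)$ the set $\{W=0,\ k_1>k_2\}$ is a finite disjoint union of arcs $(k_1(\tau),k_2(\tau))$, $0<\tau<\tau_0$, where the $k_i$ are analytic also at $\tau=0$ and $k_i(0)=c$. We call them the {\it branches} of $W$. A branch is {\it hyperbolic} if $k_1'k_2'>0$ for small $\tau>0$. For example, $k_1-c=a(k_2-c)$ has a hyperbolic branch for every $a>1$.

For $0<\gamma\le1$, we denote by $C^2_\gamma(\Omega)$ the set of $f\in C^2(\Omega)$ such that, on each compact subset of $\Omega$, there are constants $b,C>0$ with
\begin{equation}\label{eq:mod}
|\nabla^2f(x)-\nabla^2f(y)|\le C\exp\bigl(-b\,|\log|x-y||^{\gamma}\bigr)
\qquad(0<|x-y|<1).
\end{equation}
The case $\gamma=1$ means that $\nabla^2f$ is locally H\"older continuous with some positive exponent. For a disk $U$ centered at the origin $o$, we write $U^*:=U\setminus\{o\}$. Our main result is as follows.

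\begin{theorem}\label{thm:main}
Suppose that $W$ has a hyperbolic branch at $(c,c)$. For each $j\in\frac12\Z$, there exist a disk $U$ and a $C^2$-function $f:U\to\R$ such that
\begin{enumerate}
\item the graph of $f$ satisfies $W(k_1,k_2)=0$ on $U$,
\item its only umbilic is at $o$, where $k_1=k_2=c$, and has index $j$,
\item $f\in C^2_{1/2}(U^*)$.
\end{enumerate}
Moreover, there is a closed convex $C^2$-surface which satisfies $W(k_1,k_2)=0$, has exactly one umbilic, and is of class $C^2_{1/2}$ elsewhere.
\end{theorem}

For instance, there is a closed convex $C^2$-surface with $k_1=2k_2$ and a single umbilic. Unlike the surfaces in \cite{AU}, these examples are not $C^\infty$. The next theorem shows that neither the hypothesis on $W$ nor the exponent in (3) can be improved.

\begin{theorem}\label{thm:sharp}
Let $f:U\to\R$ be a $C^2$-function whose graph satisfies $W(k_1,k_2)=0$ and has an isolated umbilic at $o$ with $k_1=k_2=c$. Its index is at most $1$ in each of the following cases:
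\begin{enumerate}
\item[{\rm (a)}] $W$ has no hyperbolic branch at $(c,c)$,
\item[{\rm (b)}] $f\in C^2_\gamma(U^*)$ for some $\gamma>1/2$.
\end{enumerate}
\end{theorem}

So, for Weingarten surfaces with an analytic relation, the conjectures of Loewner and Carath\'eodory are false in the class $C^2$ and true in the class $C^{2,\alpha}$ for every $\alpha>0$. We do not know whether $\gamma=1/2$ with a sufficiently large $b$ in \eqref{eq:mod} already bounds the index.

The real-analyticity on $U^*$ in \cite[Theorem 1.1]{AFU} can be kept if one allows an arbitrarily small error in the relation. By Theorem \ref{thm:sharp}, some error is unavoidable when $j>1$.

\begin{corollary}\label{cor:an}
Let $W,j,U$ be as in Theorem \ref{thm:main}, and let $e$ be a positive continuous function on $U^*$. Then there is a $C^2$-function on $U$, real-analytic on $U^*$, whose graph satisfies {\rm(2)} and $|W(k_1,k_2)|<e$ on $U^*$.
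\end{corollary}

To prove Theorem \ref{thm:main}, we first build a surface of index $j$ which satisfies the relation as an inequality (Section 4). For $j>1$ we use the idea, due to Alp\"oge and Smith and developed in \cite{AU}, of substituting $z^{-m/2}$ into a periodic function with nowhere vanishing trace-free Hessian. We then turn the inequality into an equality by an iteration in the manner of Nash \cite{N} (Sections 3 and 5). The closest scheme we know is that of Chen--Vasseur--Yu \cite{CVY} for $2\times2$ conservation laws. It also adds two characteristic waves and a second order corrector, but requires the self-interaction of the waves to be small. The identity \eqref{eq:w} lets us dispense with such a condition. Theorem \ref{thm:sharp} is proved in Sections 6 and 7.

\section{The hyperbolic relations}

Let $S_2(\R)$ be the space of real symmetric $2\times2$ matrices. For $A\in S_2(\R)$ with eigenvalues $k_1\ge k_2$, we set
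$$
H:=(k_1+k_2)/2,\qquad D:=(k_1-k_2)/2 .
$$
A $C^\infty$-function $G$ on an open interval is called {\it admissible} if
\begin{equation}\label{eq:adm}
(G')^2<4G,\qquad G''<2.
\end{equation}
Convex combinations of admissible functions are admissible. Note that reversing the unit normal replaces $(k_1,k_2)$ by $(-k_2,-k_1)$.

\begin{lemma}\label{lem:G}
Up to reversal of the normal, a hyperbolic branch is given near $(c,c)$ by
\begin{equation}\label{eq:rel}
D^2=G(H),\qquad H\in\mathcal I:=(c,c+t_0),
\end{equation}
where $G$ is admissible and $G(H)\to0$ as $H\to c$.
\end{lemma}

\begin{proof}
We may assume $k_1',k_2'>0$. Then $H$ is a parameter of the branch and $|dD/dH|<1$. So $G:=D^2$ satisfies $(G')^2<4G$ and $G<(H-c)^2$. Since $G''$ is meromorphic in $\tau$, either $G''<2$ or $G''\ge2$ holds on all of $\mathcal I$ if $t_0$ is small. As $G$ and $G'$ tend to $0$ at $c$, the latter would give $G\ge(H-c)^2$.
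\end{proof}

We set $g(t):=\sqrt{G(c+t)}$, so that $|g'|<1$ and $0<g(t)<t$.

\begin{lemma}\label{lem:symbol}
Let $G$ be any admissible function, and $F_G(A):=D^2-G(H)$. At a zero of $F_G$, the quadratic form $\xi\mapsto F_G'(\xi\otimes\xi)$ on $\R^2$ has signature $(1,1)$, and $F_G''(\xi\otimes\xi,\xi\otimes\xi)>0$ for $\xi\ne0$.
\end{lemma}

\begin{proof}
We may assume that $A$ is diagonal. Since $D^2=H^2-\det A$ and $\det(A+t\,\xi\otimes\xi)=\det A+t(k_2\xi_1^2+k_1\xi_2^2)$, the two quantities are
$$
(D-G'/2)\xi_1^2-(D+G'/2)\xi_2^2,\qquad (2-G'')|\xi|^4/4 .
$$
Now use \eqref{eq:adm}.
\end{proof}

The next lemma will control the mean curvature near the umbilic.

\begin{lemma}\label{lem:lens}
Let $G$ be as in Lemma \ref{lem:G}. If $0<t<t_0$, $c<H_0<c+t-g(t)$ and $d>0$, then there is an admissible $G_0\le G$ on $\mathcal I$ such that $G_0(H_0)<d$ and $G-G_0$ has compact support in $(c,c+t)$.
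\end{lemma}

\begin{proof}
For $b<1$ close to $1$, the function $Q(H):=d/2+b(H-H_0)^2$ is admissible. It exceeds $G$ at $H_+:=c+t$, and also at some $H_-\in(c,H_0)$. Take a smooth convex function $\beta(s)\ge\max(s,0)$ with equality for $|s|\ge\epsilon$, and set $G_0:=G-\beta(G-Q)$ on $[H_-,H_+]$. Then $G_0\le\min(G,Q)$. For small $\epsilon$ we have $G_0=G$ near $H_\pm$, and we extend $G_0$ by $G$. With $\tau:=\beta'(G-Q)\in[0,1]$, we have
$$
|G_0-(1-\tau)G-\tau Q|\le2\epsilon,\quad
G_0'=(1-\tau)G'+\tau Q',\quad
G_0''\le(1-\tau)G''+\tau Q''
$$
on $[H_-,H_+]$. By compactness, $G_0$ is admissible for small $\epsilon$.
\end{proof}

\section{The correction of small defects}

Let $\Omega\subset\R^2$ be open, and write $Ju(x):=(x,u(x),\nabla u(x),\nabla^2u(x))$. Let $F$ be a $C^\infty$-function on an open subset $\mathcal O$ of $\Omega\times\R\times\R^2\times S_2(\R)$, and denote by $F',F''$ its derivatives in the last variable. A point of $\mathcal O$ is called {\it good} if $F'$ and $F''$ have there the two properties in Lemma \ref{lem:symbol}. This is an open condition.

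\begin{proposition}\label{prop:corr}
For a compact set $\K$ of good points, there are $\Delta_*,C>0$ with the following property. Let $0<\Delta\le\Delta_*$, and let $u\in C^2_{1/2}(\Omega)$ satisfy $Ju(\Omega)\subset\mathcal O$ and
$$
F(Ju)\ge-\Delta,\qquad Ju(V)\subset\K,\quad\text{where }V:=\{F(Ju)<0\}.
$$
Then there is $\tilde u\in C^2_{1/2}(\Omega)$, arbitrarily $C^1$-close to $u$, such that
$$
F(J\tilde u)=0\ \text{ on }V,\qquad J\tilde u=Ju\ \text{ on }\Omega\setminus V,\qquad |J\tilde u-Ju|\le C\sqrt\Delta .
$$
If $F_\tau$ depends smoothly on $\tau\in[0,1]$ and $\bigcup_\tau\{\tau\}\times\K_\tau$ is compact, the constants for $(F_\tau,\K_\tau)$ can be taken independent of $\tau$.
\end{proposition}

Fix a compact neighborhood $\K'$ of $\K$ consisting of good points. The constants $\Delta_*$, $C$ and those in $O(\cdot)$ below come only from compactness of a neighborhood of $\K'$, which will give the last assertion. One step of the iteration is the following lemma, in which $\vartheta:=1-10^{-4}$.

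\begin{lemma}\label{lem:step}
Let $\Delta>0$ be small, and let $v\in C^2(\Omega)$ satisfy $Jv(\Omega)\subset\mathcal O$, $F(Jv)\ge-\Delta$ and $Jv(V)\subset\K'$, where $V:=\{F(Jv)<0\}$. Suppose that $0<\rho\le\Delta$ and
\begin{equation}\label{eq:osc}
|Jv(x)-Jv(y)|\le\Delta^2\qquad(x\in V,\ |x-y|\le4\rho).
\end{equation}
Then there is $\psi\in C^\infty_c(V)$ such that $-\vartheta\Delta\le F(J(v+\psi))<0$ on $V$, and
\begin{equation}\label{eq:psi}
|\psi|+|\nabla\psi|\le C\rho,\qquad|\nabla^2\psi|\le C\sqrt\Delta,\qquad|\nabla^3\psi|\le\frac{C}{\rho\sqrt\Delta}.
\end{equation}
\end{lemma}

\begin{proof}
At a good point, take independent null vectors $\xi,\eta$ of the quadratic form $F'(\xi\otimes\xi)$ with
$$
F''(\xi\otimes\xi,\xi\otimes\xi)=F''(\eta\otimes\eta,\eta\otimes\eta)=2 .
$$
We label them so that, on turning anti-clockwise, the form passes from negative to positive at $\xi$. Then $\xi,\eta$ are unique up to sign and locally smooth, and $F'(\xi\otimes\eta+\eta\otimes\xi)\ne0$. Put $e:=F''(\xi\otimes\xi,\eta\otimes\eta)$. These objects are evaluated at $Jv(x)$, or at $Jv(\rho l)$ when they carry a subscript $l\in\Z^2$.

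Set $\delta:=\Delta/1000$ and $\lambda:=1/(\rho\delta)$. Fix $\chi\in C_c^\infty((-1,1)^2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]^2$, and put $\chi_l(x):=\chi(x/\rho-l)$. Call $l$ {\it active} if $\rho l\in V$ and $F(Jv(\rho l))\le-\Delta/2$. In this case $\supp\chi_l\subset V$ by \eqref{eq:osc}. Sums will run over active $l$. Let $n_l\in\{1,2,3,4\}$ enumerate the classes of $l$ modulo $2\Z^2$, so that $n_l\ne n_{l'}$ if $l\ne l'$ and $\chi_l\chi_{l'}\not\equiv0$. We set
\begin{gather*}
s_l:=\lambda n_l\,\xi_l\cdot x,\qquad t_l:=\lambda n_l\,\eta_l\cdot x,\\
P:=\sum\chi_l\cos s_l,\qquad Q:=\sum\chi_l\cos t_l,\qquad\mu:=\frac12\sum\chi_l^2,\\
\psi_1:=-\sqrt\delta\sum(\lambda n_l)^{-2}\chi_l\,(\cos s_l+\cos t_l).
\end{gather*}
A derivative of $\chi_l$ is $O(\lambda\delta)$. Hence \eqref{eq:osc} gives
\begin{equation}\label{eq:psi1}
\nabla^2\psi_1=\sqrt\delta\,(P\,\xi\otimes\xi+Q\,\eta\otimes\eta)+O(\delta^{3/2}).
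\end{equation}

Next, consider
$$
E:=\frac12(P^2-\mu)(Q^2-\mu)-Q\sum e_l\chi_l\cos s_l .
$$
This is a sum of terms $a\cos\sigma\cos\tau$, boundedly many at each point. Here $a$ is a bounded constant times a product of $\chi_l$'s, the linear function $\sigma$ is one of $s_l$, $2s_l$, $s_l\pm s_{l'}$ ($l\ne l'$), and $\tau$ is formed likewise from the $t_l$. By the choice of $n_l$, on $\supp a$ we have
$$
\nabla\sigma=\lambda\bigl(p\,\xi+O(\delta^2)\bigr),\qquad\nabla\tau=\lambda\bigl(q\,\eta+O(\delta^2)\bigr)
$$
with integers $1\le|p|,|q|\le8$. Taking an index $l$ which occurs in $a$, we see that the constant $\kappa:=F'_l(\nabla\sigma\otimes\nabla\tau+\nabla\tau\otimes\nabla\sigma)$ satisfies $|\kappa|\ge\lambda^2/C$. Let $\psi_2$ be the sum of the corresponding terms $\delta\kappa^{-1}a\sin\sigma\sin\tau$. Since $\xi,\eta$ are null,
\begin{equation}\label{eq:psi2}
\nabla^2\psi_2=O(\delta),\qquad F'(\nabla^2\psi_2)=\delta E+O(\delta^2).
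\end{equation}
The function $\psi:=\psi_1+\psi_2$ satisfies \eqref{eq:psi}, and in fact $|\psi|+|\nabla\psi|=O(\rho\delta^{3/2})$. By \eqref{eq:psi1}, \eqref{eq:psi2} and Taylor's formula,
$$
F(J(v+\psi))-F(Jv)=\delta(P^2+Q^2+ePQ+E)+O(\delta^{3/2})=\delta w+O(\delta^{3/2}),
$$
where
\begin{equation}\label{eq:w}
w:=P^2+Q^2+\frac{(P^2-\mu)(Q^2-\mu)}2
=\Bigl(1-\frac\mu2\Bigr)(P^2+Q^2)+\frac{P^2Q^2+\mu^2}2 .
\end{equation}
As $0\le\mu\le2$ and $|P|,|Q|\le4$, we have $\mu^2/2\le w\le200$.

On the support of an active $\chi_l$, the new value of $F$ is therefore at most $-\Delta/2+\Delta/5+O(\Delta^{3/2})<0$. Outside these supports it is unchanged. Given $x\in V$, take $l\in\Z^2$ with $\chi_l(x)=1$. If $l$ is active, then $w(x)\ge1/8$, and the new value is at least $-\Delta+\Delta/8000-O(\Delta^{3/2})$. Otherwise it is at least $-\Delta/2-O(\Delta^{3/2})$. Both bounds exceed $-\vartheta\Delta$.
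\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:corr}]
Set $\Delta_n:=\vartheta^n\Delta$ and $\rho_n:=e^{-B(n+1)^2}$, where $B$ is large. Starting from $u_0:=u$, we define $u_{n+1}:=u_n+\psi_n$ by applying Lemma \ref{lem:step} with $\Delta_n,\rho_n$. We check its hypotheses by induction. The set $V$ does not change. By \eqref{eq:psi}, $|Ju_n-Ju|\le C\sqrt\Delta$, so $Ju_n(V)\subset\K'$ if $\Delta_*$ is small. The set $V$ is relatively compact in $\Omega$. So for $x\in V$ and $|x-y|\le4\rho_n$, \eqref{eq:mod} and \eqref{eq:psi} give
$$
|Ju_n(x)-Ju_n(y)|\le C_u\,e^{-b\sqrt B(n+1)/2}+Cn\,e^{-B(2n+1)}\Delta_n^{-1/2},
$$
where $C_u,b$ depend on $u$. If $B$ is large, this is at most $\Delta_n^2$, and $\rho_n\le\Delta_n$, for all $n$.

The $u_n$ converge in $C^2$ to a function $\tilde u$ with the three displayed properties, and $\|\tilde u-u\|_{C^1}\le C\sum\rho_n$ tends to $0$ as $B\to\infty$. If $x\in V$ and $\rho_{n+1}\le|x-y|\le\rho_n$, then
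$$
|J\tilde u(x)-J\tilde u(y)|\le\Delta_n^2+C\sqrt{\Delta_n}\le C\vartheta^{n/2},\qquad
n+2\ge B^{-1/2}|\log|x-y||^{1/2}.
$$
Since $J\tilde u=Ju$ outside $V$, we conclude that $\tilde u\in C^2_{1/2}(\Omega)$.
\end{proof}

\section{The initial surfaces}

Let $G$ be as in Lemma \ref{lem:G}. We shrink $t_0$ so that $2t_0<|c|$ if $c\ne0$, and fix $t_1>0$ with $2t_1<t_0/2-g(t_0/2)$. Let $\Sigma$ be a round sphere with unit normal $\nu$ and principal curvatures $c+t_1$, and fix $p\in\Sigma$. For a function $u$ on a domain of $\Sigma$, we consider the normal graph $x\mapsto x+u(x)\nu(x)$. It is embedded if $|u|+|\nabla u|\le\epsilon_1$, where $\epsilon_1$ is a small constant.

Let $I,I\!I$ be the matrices of its fundamental forms in an orthonormal frame of $\Sigma$. Its principal curvatures are the eigenvalues of
\begin{equation}\label{eq:A}
A[u]:=I^{-1/2}\,I\!I\,I^{-1/2}=M(\nabla^2u)M+A_0 .
\end{equation}
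Here $M$ and $A_0$ are smooth functions of $(u,\nabla u)$, and $M$ is a positive multiple of $I^{-1/2}$ which equals $\id$ at $(0,0)$. As $I$ is positive definite, the index of an umbilic equals that of the eigen-directions of $A[u]$. Recall that the index of the eigen-directions of an $S_2(\R)$-valued function $T$ is $-1/2$ times the winding number of $T_{11}-T_{22}-2iT_{12}$ (cf.\ \cite[Appendix B]{AFU}).

\begin{proposition}\label{prop:init}
For each $j\in\frac12\Z$, there are a neighborhood $\Omega$ of $p$ and a function $u\in C^2(\Omega)$, smooth on $\Omega^*:=\Omega\setminus\{p\}$, such that $|u|+|\nabla u|\le\epsilon_1/2$, $A[u](p)=c\id$,
$$
c<H<c+2t_1,\qquad0<D^2\le G(H)\qquad\text{on }\Omega^*,
$$
and the umbilic $p$ has index $j$. For $j=2$, one can take $\Omega=\Sigma$.
\end{proposition}

\begin{proof}
Let $r$ be the distance from the normal line of $\Sigma$ at $p$, and measure heights in the direction $\nu(p)$. The surface of revolution with height $\phi(r)$ has principal curvatures $\kappa:=\phi'/(r\sqrt{1+\phi'^2})$ and $(r\kappa)'$. Take small $\sigma,r_0>0$ and a cut-off function $0\le\chi(r)\le1$, equal to $1$ for $r\le r_0/2$ and to $0$ near $r_0$. Let $t(r)$ solve
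$$
r\,t'=\sigma\chi(r)g(t),\qquad t(r_0)=t_1\qquad(0<r\le r_0).
$$
Since $0<g(t)<t$, it is positive and tends to $0$ as $r\to0$. We replace the cap $r\le r_0$ of $\Sigma$ around $p$ by the surface with $\kappa=c+t$, and put $t:=t_1$, $\chi:=0$ outside the cap. The result is the normal graph of a function $u_0\in C^2(\Sigma)$, smooth off $p$, with $|u_0|+|\nabla u_0|=O(r_0)$. Its principal curvatures are $c+t$ and $c+t+\sigma\chi g(t)$. For $j=1$, it suffices to restrict $u_0$ to $r<r_0/2$. From now on $j\ne1$.

Let $z=|z|e^{i\theta}$ be a stereographic coordinate with $z(p)=0$, in which the metric at $p$ is $|dz|^2$. As a function of $s:=\log|z|$, $g(t)$ satisfies $|dg(t)/ds|\le2\sigma g(t)$ if $r_0$ is small. Convolving it in $s$ with a fixed mollifier, we get a smooth function $a>0$, constant for large $s$, with
$$
g(t)/C\le a\le Cg(t),\qquad|a_s|+|a_{ss}|\le C\sigma a,
$$
where $C$ is independent of $\sigma,r_0$. We shall find a function $\psi$ with
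\begin{equation}\label{eq:T}
\nabla^2\psi=a\bigl(T+O(\sigma)+o(1)\bigr),\qquad|\psi|+|\nabla\psi|=a\cdot o(1).
\end{equation}
Here $T$ has index $j$ at $p$, both $|T|$ and $1/D(T)$ are bounded in terms of $j$, and $o(1)$ can be made uniformly small after $\sigma,r_0$ are fixed.

If $j=1-n/2$ ($n\ge1$), we set $\psi:=a|z|^2\cos n\theta$, and let $T$ be the Euclidean Hessian of $|z|^2\cos n\theta$. Then
$$
T_{11}-T_{22}-2iT_{12}=\frac n2\bigl((n+2)e^{i(n-2)\theta}+(n-2)e^{-i(n+2)\theta}\bigr)
$$
has winding number $n-2$, and \eqref{eq:T} holds on a small punctured disk.

If $j=1+m/2$ ($m\ge1$), we use the even, doubly periodic function
$$
S(w):=-\cos x-\cos y+\sin x\sin y+\tfrac14\sin2x\sin2y\qquad(w=x+iy),
$$
for which
$$
4S_{ww}=\cos x-\cos y-2i(\cos x\cos y+\cos2x\cos2y).
$$
Where the real part vanishes, the imaginary part equals $-2(\cos^2x+\cos^22x)<0$. So $S_{ww}$ has no zeros, and has winding number $0$ along every loop. We set
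$$
w:=Nz^{-m/2},\qquad\psi:=a\,|dw|^{-2}S(w),\qquad T:=|dw|^{-2}w^*(\nabla^2S),
$$
where $|dw|$ is the dilation factor of $w$ with respect to the metric of $\Sigma$. Both $\psi$ and $T$ are single-valued, as $S$ is even. The eigenvalues of $T$ are those of $\nabla^2S$. Since $T_{11}-T_{22}-2iT_{12}$ is a positive multiple of $S_{ww}(w)z^{-m-2}$, the index of $T$ is $j$. On $0<|z|\le1$, a derivative falling on $a|dw|^{-2}$ or on $dw$ costs a factor $O(1/|z|)=O(|dw|/N)$. This gives \eqref{eq:T} there as $N\to\infty$. For $m=2$, $w$ is a conformal coordinate on $\Sigma\setminus\{p\}$, so \eqref{eq:T} holds on the rest of $\Sigma$ by compactness.

Put $u:=u_0+\epsilon\psi$. By \eqref{eq:A} and \eqref{eq:T},
$$
A[u]=(c+t)\id+\epsilon a\bigl(T+O(\sigma/\epsilon+r_0)+o(1)\bigr).
$$
We choose first $\epsilon$, then $\sigma$ and $r_0$, and finally $N$ or the disk, so that the last summand has operator norm less than $g(t)/2$ and the error in the parentheses has norm less than $D(T)$. Then the index is $j$, and
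$$
|H-c-t|<g(t)/2,\qquad0<D<g(t)/2<g(H-c).
$$
Since $a\to0$ at $p$, the function $u$ is $C^2$ at $p$ and $A[u](p)=c\id$.
\end{proof}

\section{Proof of the main theorem}

By Lemma \ref{lem:G}, it is enough to treat the relation \eqref{eq:rel}. Let $u$ be as in Proposition \ref{prop:init}. For each $x\in\Omega^*$, Lemma \ref{lem:lens} provides an admissible $G_x\le G$ such that $G_x(H(x))<D(x)^2$ and $G-G_x$ has compact support in $(c,c+t_x)$, where $t_x\le t_0/2$. Since $H(x)\to c$, we can arrange that $t_x\to0$ as $x\to p$. The inequality $G_x(H)<D^2$ persists on a coordinate disk about $x$ of radius less than $\dist(x,p)/2$. Take a locally finite smooth partition of unity $\{\chi_i\}_{i\ge1}$ on $\Omega^*$, such that $\chi_i$ has compact support in one of these disks, with center $x_i$. We write $G_i:=G_{x_i}$, and set
$$
G^{(i)}(x,H):=G(H)-\sum_{k\ge i}\chi_k(x)\,(G-G_k)(H).
$$
We shall construct $u_i\in C^2_{1/2}(\Omega^*)$ with $H\in\mathcal I$ and
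\begin{equation}\label{eq:ind}
G^{(i)}(x,H)\le D^2\le G(H).
\end{equation}
We can take $u_1:=u$. Suppose that $u_i$ is given, and put
$$
G^\tau:=G^{(i)}+\tau\chi_i(G-G_i),\qquad F_\tau:=D^2-G^\tau(x,H)\qquad(0\le\tau\le1).
$$
Each $G^\tau(x,\cdot)$ is a convex combination of $G$ and the $G_k$, so it is admissible and at most $G$. By \eqref{eq:A}, $F_\tau$ is a smooth function of the $2$-jet in the coordinate disk. Let $\K_\tau$ be the compact set of jets with
$$
x\in\supp\chi_i,\quad|u|+|\nabla u|\le\epsilon_1,\quad H\in\supp(G-G_i),\quad|F_\tau|\le\delta .
$$
Adding $\xi\otimes\xi$ to $\nabla^2u$ adds $M\xi\otimes M\xi$ to $A[u]$. So by Lemma \ref{lem:symbol} and compactness, for small $\delta>0$ all the $\K_\tau$ consist of good points, and $D$ has a positive lower bound on them.

Let $n$ be a large integer and $\tau':=\tau+1/n\le1$. Suppose that $v\in C^2_{1/2}(\Omega^*)$ satisfies $|v|+|\nabla v|<\epsilon_1$ and $G^\tau\le D^2\le G$. On $V:=\{F_{\tau'}(Jv)<0\}$ we have $G^\tau\le D^2<G^{\tau'}$. This forces $x\in\supp\chi_i$, $H\in\supp(G-G_i)$ and $F_{\tau'}(Jv)\ge-C/n$. Thus Proposition \ref{prop:corr} applies. The new function satisfies $D^2=G^{\tau'}$ on $V$ and has the same jets as $v$ elsewhere, so it satisfies $G^{\tau'}\le D^2\le G$. On $V$, the matrix $A[v]$ changes by $O(n^{-1/2})$. Hence $H$ remains in $(c,c+t_{x_i})$ there, and the segment joining the old and new matrices contains no scalar matrix. In particular, the rotation index around $p$ is preserved.

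After $n$ such steps, starting from $v=u_i$ and $\tau=0$, we reach $u_{i+1}$. We make the $C^1$-norms of the changes so small that their sum over these $n$ steps is less than $2^{-i-1}\min\{\epsilon_1,\dist(p,\supp\chi_i)^2\}$.

By local finiteness, the sequence $u_i$ is eventually constant near each point of $\Omega^*$. Its limit $u_\infty$ belongs to $C^2_{1/2}(\Omega^*)$ and satisfies \eqref{eq:rel}, by \eqref{eq:ind}. At a point $x$, its mean curvature either equals that of $u$, or lies in $(c,c+t_{x_i})$ for some $i$ with $x\in\supp\chi_i$. Therefore $H\to c$ and $D\to0$ as $x\to p$. The function $u_\infty$ extends to $p$ as a $C^1$-function, and by \eqref{eq:A} its Hessian has a limit at $p$. So it is of class $C^2$, and $p$ is its only umbilic and has index $j$. Writing the surface near this point as a graph over its tangent plane, we obtain $f$.

If $j=2$ and $\Omega=\Sigma$, the surface is an embedded sphere with one umbilic. Outside the umbilic we have $c<k_2<k_1<c+2t_0$. So the principal curvatures have one fixed sign there, and the surface is convex. This proves Theorem \ref{thm:main}.

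\medskip
For Corollary \ref{cor:an}, we use Whitney's theorem \cite{W}: a $C^k$-function on an open subset of $\R^2$ can be approximated, with its derivatives of order at most $k$, by a real-analytic function, with error below any given positive continuous function. Apply this to $f|_{U^*}$ with $k=2$. It suffices to take an error bound which tends to $0$ at $o$ and is sufficiently small compared with $D$ and $e$.

\section{The regularity of Weingarten surfaces}

The main step towards Theorem \ref{thm:sharp} is the following gain of regularity.

\begin{proposition}\label{prop:reg}
Let $G$ be admissible and $\gamma>1/2$. If the graph of $f\in C^2_\gamma(\Omega)$ satisfies $D^2=G(H)$, then $\nabla^2f$ is locally $\alpha$-H\"older continuous for every $\alpha<1/2$.
\end{proposition}

The proof combines the commutator estimate of Constantin--E--Titi \cite{CET} with entropies obtained from a Goursat problem, as in the theory of $2\times2$ conservation laws (cf.\ \cite{PT}). We need two lemmas.

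\begin{lemma}\label{lem:forms}
Let $C\ge1$, $0<\epsilon\le1$ and $\sigma:=[0,\ell]\times\{0\}$. Let $\alpha=\alpha_1dx+\alpha_2dy$ and $\beta=\beta_1dx+\beta_2dy$ be smooth $1$-forms on the $(2C^2\ell/\epsilon)$-neighborhood of $\sigma$. Suppose that $1/C\le\alpha_1\le C$, $|\alpha_2|\le C$, $|d\alpha|+|d\beta|\le C\epsilon^2/\ell$, and that for a fixed choice of sign
$$
\beta_1^2/C-C\epsilon^2\le\pm(\alpha_1\beta_2-\alpha_2\beta_1)\le C\beta_1^2+C\epsilon^2 .
$$
If $\int_\sigma\beta=0$, then $|\int_{\sigma'}\beta|\le C'\epsilon\ell$ for each subsegment $\sigma'$, where $C'$ depends only on $C$.
\end{lemma}

\begin{proof}
Replacing $y$ by $-y$ if necessary, we may assume that the sign is minus. Moving $\sigma$ by the flow of $Y:=\partial_y-(\alpha_2/\alpha_1)\partial_x$, we get coordinates $(X,t)\in[0,\ell]\times[0,\ell/\epsilon]$ with $y=t$ and $\partial_t=Y$. In them, $\alpha=Z\,dX$ with $Z=\alpha_1x_X$, and $Z_t=d\alpha(\partial_t,\partial_X)=O(\epsilon^2/\ell)Z$. So $x_X$ lies between two positive constants.

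Let $P(X,t)$ be the integral of $\beta$ along the coordinate lines from $(0,0)$ to $(0,t)$ and then to $(X,t)$. Then $P_X=\beta_1x_X$, and $P_t=\beta(Y)+O(\epsilon^2)$ by Stokes' theorem. Hence, for a constant $\Lambda$ depending only on $C$, the function $R:=P-\Lambda\epsilon^2t$ satisfies
$$
-\Lambda R_X^2-2\Lambda\epsilon^2\le R_t\le-R_X^2/\Lambda .
$$
In particular, $R\le0$ for $X=0,\ell$. Suppose that $m:=\max P(\cdot,0)>4\Lambda\epsilon\ell$. A positive maximum of $R(\cdot,t)$ is attained where $R_X=0$, so it decreases at rate at most $2\Lambda\epsilon^2$. Thus $\max R(\cdot,t)\ge m/2$ for all $t\le\ell/\epsilon$. By the Cauchy--Schwarz inequality,
$$
\frac d{dt}\int_0^\ell\max(R,0)\,dX\le-\frac1\Lambda\int_{\{R>0\}}R_X^2\,dX\le-\frac{m^2}{4\Lambda\ell}
$$
for almost all $t$. The integral on the left is nonnegative, and is at most $m\ell$ at $t=0$. Integrating up to $t=\ell/\epsilon$ gives $m\le4\Lambda\epsilon\ell$, a contradiction. Applying the same argument to $-\beta$, we get $|P(\cdot,0)|\le4\Lambda\epsilon\ell$.
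\end{proof}

For the graph of $f$, set $E:=I^{1/2}$, $A:=E^{-1}I\!I\,E^{-1}$ and $\omega:=E\,(dx,dy)^T$. The matrix $E$ is of class $C^1$, and
$$
A\omega=(1+|\nabla f|^2)^{-1/2}E^{-1}d(\nabla f).
$$
So the distributional derivative $d(A\omega)$ is locally bounded. The next lemma carries a bound on the oscillation of $A$ to a much larger scale.

\begin{lemma}\label{lem:jump}
Each point of $\Omega$ is the center of a disk $U\Subset\Omega$ for which there are $C_0,\epsilon_*>0$ with the following property. Let $0<\epsilon\le\epsilon_*$ and $0<\delta\le\epsilon^3$, and let $B\subset U$ be a disk with center $z_0$ and radius $C_0\delta/\epsilon^2$. If $|A(z)-A(z')|\le\epsilon$ for all $z,z'\in B$ with $|z-z'|\le\delta$, then
$$
|A(z)-A(z_0)|\le C_0\,\epsilon\log(1/\epsilon)\qquad(|z-z_0|\le\delta/\epsilon).
$$
\end{lemma}

\begin{proof}
The map $A$ takes values in the smooth surface $\mathcal S:=\{F_G=0\}$. By Lemma \ref{lem:symbol}, each tangent plane of $\mathcal S$ is spanned by two matrices of rank one. So, around the value of $A$ at the given point, $\mathcal S$ has a parametrization $\mathbf A(r,s)$, centered at $(0,0)$, with $\mathbf A_r\parallel\xi\otimes\xi$ and $\mathbf A_s\parallel\eta\otimes\eta$. Here $\xi,\eta$ are independent unit row vectors. We have $\det(\xi,\xi_r)\ne0$. Otherwise $\mathbf A_{rr}\parallel\xi\otimes\xi$, and differentiating $F_G(\mathbf A)=0$ twice would give $F_G''(\mathbf A_r,\mathbf A_r)=0$.

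For small $q$, we construct a row vector $h^q(r,s)$ with
$$
h^q_r=a\,\xi,\qquad h^q_s=b\,\eta,\qquad h^q(q,s)=0,\qquad a(r,0)=1 .
$$
The compatibility condition $(a\xi)_s=(b\eta)_r$ expresses $a_s$ and $b_r$ linearly in $a,b$. With the data $a(r,0)=1$ and $b(q,s)=0$, this is a linear Goursat problem. Successive approximation gives a solution, smooth in $(q,r,s)$ near $0$, and $h^q$ is the primitive vanishing at $(q,0)$. Put $\hat h^q:=-\partial h^q/\partial q$. Then $\hat h^q_r\parallel\xi$, $\hat h^q_s\parallel\eta$ and $\hat h^q(q,s)=a\xi$. Expanding at $r=q$, we find
\begin{equation}\label{eq:det}
\det(\hat h^q,h^q)=\tfrac12(r-q)^2\bigl(a^2\det(\xi,\xi_r)+O(|r-q|)\bigr).
\end{equation}

Let $h$ be $h^q$ or $\hat h^q$. At each point of $\mathcal S$ there is a unique row vector $L$ with $dh(T)=LT$ for all tangent vectors $T$. Using a smooth retraction $\pi$ onto $\mathcal S$, we extend $r,s$ as $r\circ\pi,s\circ\pi$, and extend $h$ by $h(A):=h(\pi A)+L(\pi A)(A-\pi A)$. Then
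\begin{equation}\label{eq:dh}
dh_A(T)=L(\pi A)T+O\bigl(\dist(A,\mathcal S)|T|\bigr)\qquad(T\in S_2(\R)).
\end{equation}

Let a tilde denote convolution with a standard mollifier $\varrho_\delta$ of radius $\delta$. On $B$, at distance more than $\delta$ from $\partial B$, we have
$$
|\tilde A-A|\le\epsilon,\qquad|\nabla\tilde A|\le C\epsilon/\delta,\qquad\dist(\tilde A,\mathcal S)\le C\epsilon^2 .
$$
For the last estimate, expand $F_G(A(z'))=0$ about $\tilde A(z)$ and average in $z'$; the linear term drops out. Moreover,
$$
\nabla(\widetilde{AE}-\tilde A\tilde E)(z)=\int\nabla\varrho_\delta(z-z')A(z')\bigl(E(z')-\tilde E(z)\bigr)dz'-\tilde A\nabla\tilde E
$$
is bounded independently of $\delta$. Hence so is $d\tilde A\wedge\tilde\omega$. By \eqref{eq:dh}, the forms
$$
\alpha^q:=\hat h^q(\tilde A)\,\tilde\omega,\qquad\beta^q:=h^q(\tilde A)\,\tilde\omega
$$
satisfy $|d\alpha^q|+|d\beta^q|\le C(1+\epsilon^3/\delta)\le2C\epsilon^2/\ell$ for every $\ell\le\delta/\epsilon$.

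We rotate the axes so that, at the given point, neither $\xi\omega$ nor $\eta\omega$ vanishes on $\partial_x$ or on $\partial_y$. We may assume $\xi\omega(\partial_x)>0$. If $U$ and $q$ are small, $\alpha^q(\partial_x)$ lies between two positive constants, and $\beta^q(\partial_x)$ equals $r(\tilde A)-q$ times such a function, up to $O(\epsilon^2)$. By \eqref{eq:det}, if $C_0$ is large, the pointwise hypotheses of Lemma \ref{lem:forms} hold around each horizontal segment $\sigma$ of length $\ell\le\delta/\epsilon$ within distance $2\delta/\epsilon$ of $z_0$.

Since $\partial\beta^q/\partial q=-\alpha^q$, the function $q\mapsto\int_\sigma\beta^q$ has derivative at most $-\ell/C$. It has a unique zero $q(\sigma)$, lying within $O(\epsilon^2)$ of the range of $r(\tilde A)$ on $\sigma$. If $\sigma'$ is a half of $\sigma$, Lemma \ref{lem:forms} yields $|q(\sigma')-q(\sigma)|\le C\epsilon$. After $O(\log(1/\epsilon))$ bisections towards an endpoint of $\sigma$, we reach a segment of length at most $\delta$, on which $r(\tilde A)$ varies by $O(\epsilon)$. So the values of $r(\tilde A)$ at the two endpoints of $\sigma$ differ by $O(\epsilon\log(1/\epsilon))$. The same argument applies to vertical segments, and with the roles of $r$ and $s$ exchanged. This proves the lemma.
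\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
Take $U$ as in Lemma \ref{lem:jump}, with radius $R$, and fix $1<p<2\gamma$. For a large real number $\tau$, we set
$$
\epsilon_k:=e^{-(\tau+k)^p},\qquad\delta_0:=\epsilon_0^3,\qquad\delta_{k+1}:=\delta_k\epsilon_{k+1}\qquad(k\ge0).
$$
Then $C_0\epsilon_{k+1}\log(1/\epsilon_{k+1})\le\epsilon_k$ and $\epsilon_k^3\le\epsilon_{k+1}^2$ for all $k$, and so $\delta_k\le\epsilon_k^3$. Let $U_k$ ($k\ge-1$) be the disk concentric with $U$ of radius $R/2+C_0\sum_{0\le i\le k}\epsilon_i$. It lies in $U$ if $\tau$ is large. Consider the statement
$$
(*_k)\qquad|A(z)-A(z')|\le\epsilon_k\qquad(z,z'\in U_k,\ |z-z'|\le\delta_k).
$$
Since $\log(1/\delta_k)\ge k^2/2$ and $2\gamma>p$, \eqref{eq:mod} gives $(*_k)$ for large $k$. By Lemma \ref{lem:jump}, $(*_{k+1})$ implies $(*_k)$. Thus $(*_0)$ holds, and one more application of the lemma gives
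$$
|A(z)-A(z')|\le C_0\epsilon_0\log(1/\epsilon_0)\qquad(z\in U_{-1},\ |z-z'|\le\epsilon_0^2).
$$
Here $\epsilon_0$ can be any sufficiently small positive number, and $\nabla^2f$ is a smooth function of $(\nabla f,A)$. The assertion follows.
\end{proof}

\section{The upper bound of indices}

We now prove Theorem \ref{thm:sharp}. Since $U^*$ is connected, after shrinking $U$ the pair $(k_1,k_2)$ takes its values on $U^*$ in a single branch. Along it, $k_1'-k_2'>0$ for small $\tau>0$. Reversing the normal if necessary, we may assume $k_1'>0$. Then the branch is the graph $k_2=\phi(k_1)$ of a smooth function on an interval $(c,c+t_0)$. By analyticity in $\tau$, we may assume that $\phi'<0$, $\phi\equiv c$ or $\phi'>0$ throughout.

Let $\mu(k)$ be a primitive of $1/(k-\phi(k))$. Let $\theta_1$ be the $1$-form dual to a unit principal vector $e_1$ for $k_1$, and set
$$
\Theta:=e^{\mu(k_1)}\theta_1 .
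$$
This form is defined up to sign on $U^*$, is continuous and nowhere zero, and its kernel is a principal direction. It is bounded near $o$, because $\mu$ is increasing. By Fact \ref{fact:closed} in the appendix, it remains to show that $\Theta$ is locally exact.

On any smooth surface without umbilics, the Codazzi equation gives $(k_1-k_2)\,d\theta_1=-dk_1\wedge\theta_1$. Hence, if $k_1$ lies in the domain of $\phi$,
\begin{equation}\label{eq:cod}
d\bigl(e^{\mu(k_1)}\theta_1\bigr)=e^{\mu(k_1)}\Bigl(\frac1{k_1-\phi(k_1)}-\frac1{k_1-k_2}\Bigr)dk_1\wedge\theta_1 .
\end{equation}

If $\phi'<0$, the equation $k_2-\phi(k_1)=0$ is smooth and elliptic along $f|_{U^*}$. A $C^2$-solution of such an equation is $C^\infty$ (\cite[Lemma 17.16]{GT}). So $d\Theta=0$ by \eqref{eq:cod}.

If $\phi\equiv c$, we can take $\Theta=(k_1-c)\theta_1$. Let $X$ be the position vector and $\nu$ the unit normal. The $C^1$-map $\nu+cX$ has differential $-\Theta\,e_1$, of rank one. By the rank theorem, it is locally of the form $\Gamma\circ u$, where $\Gamma$ is a $C^1$-curve of unit speed and $u$ is a $C^1$-function. Then $\Theta=\pm du$.

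If $\phi'>0$, the branch is hyperbolic, so we are in case (b). By Lemma \ref{lem:G} and Proposition \ref{prop:reg}, $f$ is locally of class $C^{2,\alpha}$ on $U^*$ with $\alpha=2/5$. Locally, its mollification $f_\delta$ has third derivatives $O(\delta^{\alpha-1})$. Averaging Taylor's formula as in the proof of Lemma \ref{lem:jump}, we see that the graph of $f_\delta$ satisfies $k_2-\phi(k_1)=O(\delta^{2\alpha})$. By \eqref{eq:cod}, the corresponding forms satisfy $d\Theta_\delta=O(\delta^{3\alpha-1})\to0$. They converge locally uniformly to $\Theta$, which is therefore locally exact. This completes the proof.

\appendix
\section{Indices of closed $1$-forms}

The following is a form of the classical bound on the index of a planar gradient field. We include a proof because of the low regularity.

\begin{fact}\label{fact:closed}
Let $\Theta$ be a bounded, continuous, nowhere vanishing and locally exact $1$-form on $U^*$, defined up to sign. Then the index of $\ker\Theta$ at $o$ is at most $1$.
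\end{fact}

\begin{proof}
Pulling back by $z\mapsto z^2$ changes the index $j$ into $2j-1$, so we may assume that $\Theta$ is single-valued. As it is bounded, its period around $o$ vanishes. Thus $\Theta=du$, where $u$ extends continuously to $o$ with $u(o)=0$. By Whitney's theorem, we may assume that $u$ is smooth on $U^*$, without creating critical points or changing the index.

By Sard's theorem, there is a closed disk $B\subset U$ about $o$ whose boundary is transversal to $\{u=0\}$. Take $\epsilon>0$ so that $u|_{\partial B}$ has no critical value in $[-\epsilon,\epsilon]$, and let $N$ be the component of $B\cap\{|u|\le\epsilon\}$ containing $o$. It is a compact connected planar surface with $o$ in its interior. Its boundary consists of level curves of $u$ and arcs of $\partial B$ transversal to the levels, meeting at convex corners. If there are $n$ corners, the Poincar\'e--Hopf formula shows that the index equals $\chi(N)-n/4\le1$.
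\end{proof}

\end{document}
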